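\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\fA{{\mathfrak A}}
\def\fD{{\mathfrak D}}
\def\fS{{\mathfrak S}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\rH{{\mathrm H}}
\def\rJ{{\mathrm J}}
\def\IJ{\mathrm{IJ}}
\def\Aut{\mathrm{Aut}}
\def\Pic{\mathrm{Pic}}
\def\Sing{\mathrm{Sing}}
\def\diag{\mathrm{diag}}
\def\SO{\mathsf{SO}}
\def\PGL{\mathsf{PGL}}

\begin{document}
\title[Linearization of singular cubic threefolds]{Linearization and stable linearization of cubic threefolds with non-isolated singularities}
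\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the linearizable and the stably linearizable actions of finite groups on cubic threefolds that have non-isolated singularities and are not cones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

We work over an algebraically closed field $k$ of characteristic zero. A faithful action of a finite group $G$ on a variety $X$ is {\em linearizable} if $X$ is equivariantly birational to $\bP(R)$ for a representation $R$ of $G$. It is {\em stably linearizable} if this holds for some product $X\times\bP^m$, where $G$ acts trivially on $\bP^m$.

Actions on cubic threefolds with isolated singularities were studied in \cite{CTZ} and \cite{CMTZ-II}. Here $X\subset\bP^4$ is an irreducible cubic with $\dim\Sing(X)\ge1$. As in \cite{CMTZ}, we assume throughout that $X$ is not a cone. By \cite[Proposition 4.2]{Yok}, either $\Sing(X)$ contains a line or a smooth conic, or $X$ is the chordal cubic. Cheltsov, Marquand, Tschinkel and Zhang proved the following:
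\begin{itemize}
\item If $X$ is singular along a line or a plane, or is the chordal cubic, then every action of a finite group on $X$ is linearizable \cite[Theorems 3.1, 5.1 and 6.2]{CMTZ}.
\item On cubics singular along a conic, certain actions of the dihedral groups $\fD_n$ of order $2n$, with $n$ even, are not linearizable \cite[Theorem 4.3]{CMTZ}.
\end{itemize}
The obstruction used there requires an involution that fixes a surface, and it does not apply to stable linearizability. The linearization problem for cubics singular along a conic was left open.

We solve this problem, together with its stable version. Suppose that $\Sing(X)$ is a smooth conic $C$. The hyperplanes through $C$ cut out on $X$ the plane of $C$ and a pencil of quadric surfaces. Let $E\to\bP^1$ be the double cover parametrizing the rulings of these quadrics, and put
$$
\bar G:=\mathrm{im}\big(G\to\Aut(C)\big),\qquad H:=\ker\big(G\to\Aut(E)\big).
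$$
If $\bar G$ is not cyclic, then $E$ is a curve of genus one.

\begin{theo}
\label{thm:main}
Let $X\subset\bP^4$ be an irreducible cubic with non-isolated singularities, not a cone, and $G\subseteq\Aut(X)$ a finite subgroup. The $G$-action on $X$ fails to be linearizable if and only if
$$
\Sing(X)\text{ is a smooth conic},\quad \bar G\text{ is not cyclic},\quad\text{and}\quad H\ne1.
$$
Assume that these three conditions hold.
\begin{itemize}
\item[(a)] If $|H|$ is even and $\bar G$ contains $C_2^2$, then the action is not stably linearizable.
\item[(b)] Otherwise, the action on $X\times\bP^1$ is linearizable.
\end{itemize}
\end{theo}

In Section~\ref{sect:class} we draw the following consequences:
\begin{itemize}
\item An action is stably linearizable if and only if its restriction to a $2$-Sylow subgroup is linearizable, by Corollary~\ref{cor:sylow}.
\item When $\Sing(X)=C$, the $\fD_n$-actions of \cite{CMTZ} are nonlinearizable for all $n\ge2$, and are stably linearizable exactly for odd $n$.
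\item For each odd $n\ge3$, these actions give a one-parameter family of pairwise nonconjugate subgroups $\fD_n$ of the Cremona group of rank $3$ which become conjugate in rank $4$, by Corollary~\ref{cor:family}.
\end{itemize}

The linearizations come from equivariant sections of the quadric fibration. For (a), we pass to a twist over $k(a,b)$, following \cite{DR}, and exhibit two points, over an extension of this field, that are not R-equivalent. They are separated by a cohomology class of degree $3$ which is due to Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk}, and which was applied over real closed fields in \cite{CTP} and \cite{BP}. Nonlinearizability in case (b) is proved by counting fixed curves together with factors of the intermediate Jacobian. This idea is due to Kresch, Tanimoto and Tschinkel \cite{KTT}, who were inspired by \cite{CKK}. The numerical invariant worked out in \cite{KTT} concerns abelian groups and curves of genus at least $2$. We need one for dihedral groups and curves of genus one, and we prove its invariance directly.

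\section{Tools from birational geometry}
\label{sect:tools}

We write $\sim_G$ for equivariant birationality. We use the no-name lemma, i.e., Hilbert's Theorem 90, in this form: if $G$ acts faithfully on a field $K$, then every finite-dimensional $K$-vector space with a semilinear $G$-action has an invariant basis. In particular, on an irreducible variety with a faithful $G$-action, every $G$-vector bundle is generically equivariantly trivial.

If $G$ fixes a singular point $x$ of our cubic $X$, then $x$ is a double point, and projection from $x$ gives $X\sim_G\bP(T_x\bP^4)$. Such actions are linearizable.

\begin{lemm}
\label{lem:tsen}
Let a finite group $G$ act faithfully on a smooth projective irreducible curve $E$, and arbitrarily on $\bP^1$. Then there is an equivariant morphism $E\to\bP^1$.
\end{lemm}

\begin{proof}
The generic fiber of $(E\times\bP^1)/G\to E/G$ is a smooth conic over $k(E)^G$. By Tsen's theorem it has a rational point. Such points are the equivariant rational maps $E\dashrightarrow\bP^1$.
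\end{proof}

\begin{lemm}
\label{lem:proj}
Let a finite group $G$ act on an irreducible variety $B$, with kernel $N$. Assume that a character $\nu$ of $G$ embeds $N$ into $\{\pm1\}$. Let $R$ be a $4$-dimensional representation and $Z\subset\bP(R)\times B$ an irreducible invariant subvariety whose generic fiber over $B$ is a smooth quadric. If $Z\to B$ has an equivariant rational section, then
$$
Z\sim_G R'\times B
$$
for a $2$-dimensional representation $R'$, which can be taken trivial if $N=1$.
\end{lemm}

\begin{proof}
Put $K=k(B)$. The section is a $G$-stable line $L\subset R\otimes K$. Projection from it maps the generic fiber birationally and equivariantly to $\bP(M)$, where $M=(R\otimes K)/L$. The group $N$ acts $K$-linearly on $M$. Write $M=M_+\oplus M_-$, where $M_+=M^N$ and $M_-$ is the other eigenspace (zero if $N=1$). Both summands are $G$-stable. Then $M_+$ and $M_-\otimes\nu^{-1}$ carry semilinear actions of $G/N$, so they have invariant bases. Hence $M\simeq R_0\otimes K$, where $R_0$ is a sum of three characters, trivial if $N=1$. Take for $R'$ a coordinate affine chart of $\bP(R_0)$.
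\end{proof}

\section{Normal forms}
\label{sect:forms}

In this section $X$ is singular along a smooth conic $C$, but not along its plane $\Pi=\{x_4=x_5=0\}$. Write $\Pi=\bP(V)$ and $x=(x_1,x_2,x_3)\in V$. Let $q(x)=\langle x,x\rangle$ be an equation of $C$.

The cubic contains $\Pi$, and the part of its equation that is linear in $x_4,x_5$ is $q(x)$ times a nonzero linear form. We take this form to be $x_5$. In the chart $x_5=1$, with $t=x_4$, the equation of $X$ is
$$
q(x)+2\langle x,v(t)\rangle+c(t)=0,
$$
where $v(t)=v_0+v_1t+v_2t^2$ with $v_i\in V$, and $c(t)=c_0+\dots+c_3t^3$. Since $X$ is irreducible, $(v_2,c_3)\ne(0,0)$. Putting $y=x+v(t)$, we obtain
\begin{equation}
\label{eq:affine}
q(y)=f(t),\qquad f(t):=q(v(t))-c(t).
\end{equation}
If $v_2=0$ then $\deg f=3$, and if $q(v_2)\ne0$ then $\deg f=4$.

\begin{prop}
\label{prop:forms}
Let $G\subseteq\Aut(X)$ be a finite subgroup fixing no singular point of $X$. Then one of the following holds:
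\begin{enumerate}
\item $f$ is squarefree of degree $3$ or $4$, and $\Sing(X)=C$;
\item $f=p^2$ for a squarefree quadratic polynomial $p$, and $\Sing(X)$ consists of $C$ and two further points.
\end{enumerate}
After a translation of $t$, there is an injective homomorphism
$$
(\rho,\nu,\lambda)\colon G\to\SO(V)\times\bG_m\times\bG_m
$$
such that $g\in G$ acts by $(y,t)\mapsto(\nu_g\rho_gy,\lambda_gt)$, and
\begin{equation}
\label{eq:semi}
f(\lambda_gt)=\nu_g^2f(t),\qquad \nu_g\rho_gv_2=\lambda_g^2v_2.
\end{equation}
\end{prop}

\begin{proof}
The section $X\cap\{x_5=0\}$ has equation $x_4^2(2\langle x,v_2\rangle+c_3x_4)=0$, so it is smooth away from $\Pi$. Along $\Pi\setminus C$ the cubic is smooth, with tangent hyperplane $\{x_5=0\}$. Thus
$$
\Sing(X)=C\sqcup\{y=0,\ f(t)=f'(t)=0\}.
$$
If $f=0$, then $v_2$ is nonzero and isotropic. In this case $\Sing(X)$ consists of two curves meeting only at $[v_2]\in C$, and $G$ fixes this point. Hence $f\ne0$. Now $C$ is the only curve in $\Sing(X)$, so $G$ preserves $C$, $\Pi$ and $\{x_5=0\}$.

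It follows that $G$ acts on the $t$-line by affine transformations, and we may assume that it fixes $t=0$. Then $g$ acts by $(x,t)\mapsto(Ax+\ell(t),\lambda t)$, with $\deg\ell\le1$. In the new coordinates,
$$
y\mapsto Ay+d(t),\qquad d(t)=\ell(t)+v(\lambda t)-Av(t).
$$
The polynomial $q(y)-f(t)$ is multiplied by a constant $\mu$. Comparing the terms of degree $2$, $1$ and $0$ in $y$ gives
$$
q(Ay)=\mu q(y),\qquad d=0,\qquad f(\lambda t)=\mu f(t).
$$
In particular $Av_2=\lambda^2v_2$. Put $\nu=\det(A)/\mu$. Since $\det(A)^2=\mu^3$, we have $\nu^2=\mu$ and $\rho:=\nu^{-1}A\in\SO(V)$. This proves the statements about the action.

If $v_2$ were nonzero and isotropic, $G$ would fix $[v_2]\in C$. Hence $\deg f\in\{3,4\}$. If $f$ had exactly one multiple root, $G$ would fix the corresponding singular point. This leaves (1) and (2).
\end{proof}

Assume that we are in case (1). The cubic is equivariantly birational to the quadric fibration
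$$
\cQ=\{q(y)=f(t)u^2\}\subset\bP(V\oplus k)\times\bA^1_t.
$$
Let $E$ be the smooth projective curve $w^2=f(t)$, of genus one, with its involution $\iota(w,t)=(-w,t)$. By \eqref{eq:semi}, $G$ acts on $E$ via
$$
(w,t)\mapsto(\nu_gw,\lambda_gt),
$$
and this action commutes with $\iota$. On $C$, the group $G$ acts through $\rho\colon G\to\SO(V)=\Aut(C)$.

The quadric $Q=\{q(y)=u^2\}$ contains $C$ as the section $u=0$. The two lines through a point of $Q$ meet $C$ in an ordered pair of points. This gives an $\SO(V)$-equivariant isomorphism $Q\simeq C\times C$, under which $u\mapsto-u$ exchanges the factors. For $e=(w,t)\in E$ with $w\ne0$, the map $(y:u)\mapsto(wy:u)$ identifies $Q$ with the fiber $\cQ_t$. We obtain a $G$-equivariant rational map over the $t$-line
\begin{equation}
\label{eq:psi}
\psi\colon C\times C\times E\dashrightarrow\cQ,\qquad \psi(\xi,\xi',e)=\psi(\xi',\xi,\iota e).
\end{equation}
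In particular, $E$ with this $G$-action is the curve of rulings from the introduction, and
$$
\bar G=\rho(G),\qquad H=\ker(\nu)\cap\ker(\lambda).
$$
Thus $\rho$ is injective on $H$, and $G/H$ is abelian.

\begin{lemm}
\label{lem:groups}
In case {\rm(1)}, assume that $H\ne1$.
\begin{itemize}
\item[(a)] If $|H|$ is even and $\bar G$ contains $C_2^2$, then there are an involution $z\in H$ and an element $s\in G$ of $2$-power order with $\langle\rho_z,\rho_s\rangle\simeq C_2^2$.
\item[(b)] Otherwise, there is an odd $n\ge3$ such that either
$$
\bar G=\fD_n\text{ and }\rho(H)\supseteq C_n,\qquad\text{or}\qquad \bar G=\fD_{2n}\text{ and }\rho(H)=C_n.
$$
Moreover, there are $r\in H$ of odd prime order and $s\in G$ of $2$-power order with $srs^{-1}=r^{-1}$.
\end{itemize}
\end{lemm}

\begin{proof}
The group $\bar G$ fixes no point of $C$, so it is $\fD_m$ with $m\ge2$, $\fA_4$, $\fS_4$ or $\fA_5$. Every involution of $\bar G$ lifts to an element of $G$ of $2$-power order.

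In (a), the $2$-Sylow subgroups of $\bar G$ are dihedral of order at least $4$. Hence every involution of $\bar G$ lies in a subgroup $C_2^2$, and any involution $z\in H$ will do.

In (b), we use that $\rho(H)\supseteq[\bar G,\bar G]$. If $\bar G$ contains no $C_2^2$, we get the first alternative. If it does, then $|H|$ is odd, and so is the order of $[\bar G,\bar G]$. This forces $\bar G=\fD_{2n}$ with $n$ odd and $\rho(H)=C_n$; here $n\ge3$ because $H\ne1$. Finally, choose $r\in H$ of prime order with $\rho_r\in C_n$, and let $s$ lift an involution inverting $C_n$. Then $srs^{-1}$ and $r^{-1}$ lie in $H$ and have the same image in $\bar G$, so they are equal.
\end{proof}

\section{Linearizations}
\label{sect:lin}

We keep the notation and the assumptions of Proposition~\ref{prop:forms}.

\begin{prop}
\label{prop:square}
In case {\rm(2)}, the $G$-action on $X$ is linearizable.
\end{prop}

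\begin{proof}
By \eqref{eq:semi}, $p(\lambda_gt)$ is proportional to $p(t)$, so it equals $\lambda_g^2p(t)$. The substitution $y'=y/p(t)$ gives
$$
X\sim_G\{q(y')=1\}\times\bA^1_t,
$$
where $g$ acts on $y'$ by the orthogonal transformation $\lambda_g^{-2}\nu_g\rho_g$. This transformation fixes the anisotropic vector $v_2$. A multiple of $v_2$ is therefore a fixed point of $\{q(y')=1\}$. Stereographic projection from it gives $X\sim_Gv_2^\perp\times\bA^1_t$, which is a representation.
\end{proof}

In case (1), let $B'$ be an irreducible $G$-variety and $\Phi\colon E\times B'\dashrightarrow C$ an equivariant rational map. By \eqref{eq:psi}, the equivariant map
\begin{equation}
\label{eq:section}
(e,\eta)\mapsto\big(\psi(\Phi(e,\eta),\Phi(\iota e,\eta),e),\ \eta\big)
\end{equation}
is invariant under $\iota$. It descends to an equivariant rational section of $\cQ\times B'\to\bA^1_t\times B'$.

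\begin{prop}
\label{prop:faithful}
In case {\rm(1)}, if $H=1$, then the $G$-action on $X$ is linearizable.
\end{prop}

\begin{proof}
Lemma~\ref{lem:tsen} gives an equivariant map $E\to C$. By \eqref{eq:section}, with $B'$ a point, $\cQ\to\bA^1_t$ has an equivariant rational section. On $N=\ker(\lambda)$ we have $\nu^2=1$ by \eqref{eq:semi}, and $N\cap\ker(\nu)=H=1$. Lemma~\ref{lem:proj} gives $X\sim_GR'\times\bA^1_t$, which is a representation.
\end{proof}

When $H\ne1$, we look for a section over a larger base. Other applications of the no-name lemma to stable linearization can be found in \cite{BBT} and \cite{HT}.

\begin{prop}
\label{prop:stable}
In the situation of Lemma~\ref{lem:groups}{\rm(b)}, the $G$-action on $X\times\bP^1$ is linearizable.
\end{prop}

\begin{proof}
In a suitable coordinate $\xi$ on $C$, an element $g$ acts by
$$
\xi\mapsto\epsilon_g\zeta_g\xi^{\delta_g},\qquad \epsilon_g,\delta_g\in\{\pm1\},\quad\zeta_g^n=1,
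$$
with $\epsilon_g=1$ for all $g$ if $\bar G=\fD_n$. Since $n$ is odd, the formulas
$$
\xi'\mapsto\epsilon_g(\xi')^{\delta_g},\qquad \eta\mapsto\zeta_g\eta^{\delta_g}
$$
define two actions of $G$ on $\bP^1$, and the map $(\xi',\eta)\mapsto\xi=\xi'\eta$ is equivariant. Again because $n$ is odd, the $\eta$-line is $\bP(U)$ for a $2$-dimensional representation $U$ of the quotient $\fD_n$ of $G$. This quotient acts faithfully on $\bP(U)$.

There is a function $\phi\in k(E)^\times$ that defines an equivariant map from $E$ to the $\xi'$-line. If $\bar G=\fD_n$, take $\phi=1$. If $\bar G=\fD_{2n}$, then $G$ acts on the $\xi'$-line through $C_2^2$, so $H$, being of odd order, acts trivially. Lemma~\ref{lem:tsen}, applied to $G/H$, gives $\phi$. It is nonconstant because $C_2^2$ has no fixed point on $\bP^1$.

Apply \eqref{eq:section} to $\Phi(e,\eta)=\phi(e)\eta$. We get an equivariant rational section of $\cQ\times\bP(U)$ over $B=\bA^1_t\times\bP(U)$. Let $N$ be the kernel of the action on $B$. On $N$ we have $\lambda=1$, hence $\nu^2=1$. An element of $N\cap\ker(\nu)$ lies in $H$ and acts on $C$ by $\xi\mapsto\pm\xi$, so it is trivial in both alternatives of Lemma~\ref{lem:groups}(b). By Lemma~\ref{lem:proj},
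\begin{equation}
\label{eq:stable}
X\times\bP(U)\sim_GR\times\bP(U),\qquad R=R'\oplus\lambda.
\end{equation}

By the no-name lemma on $X$, the left side is equivariantly birational to $X\times\bP^1$. Projection to $\bP(U)$ identifies an open subset of $\bP(R\oplus U)$ with the total space of $R\otimes\cO(1)$. By the no-name lemma for $\fD_n$, the bundle $\cO(1)$ on $\bP(U)$ is generically equivariantly trivial. So the right side of \eqref{eq:stable} is equivariantly birational to $\bP(R\oplus U)$.
\end{proof}

\section{Klein four-groups}
\label{sect:klein}

The main result of this section is the following.

\begin{theo}
\label{thm:klein}
In the situation of Lemma~\ref{lem:groups}{\rm(a)}, the group $\langle z,s\rangle$ is an abelian $2$-group, and its action on $X$ is not stably linearizable.
\end{theo}

We deduce it from a statement over nonclosed fields. For a field $F\supseteq k$, write $\rH^i(F)=\rH^i(F,\bZ/2)$ and denote by $(a_1,\ldots,a_i)$ the cup product of the classes of $a_1,\ldots,a_i\in F^\times$. Since $-1$ is a square, $(b,b)=0$. Moreover, $(a,b)=0$ if and only if $b$ is a norm from $F(\sqrt a)$, if and only if the form $\langle1,a,b,ab\rangle$ is isotropic. We also need two standard facts:
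\begin{itemize}
\item A class in $\rH^3(F(\tau))$ with zero residue at every closed point of $\bA^1_F$ comes from $\rH^3(F)$ \cite[Part I, Section 9]{GMS}.
\item On a smooth projective stably rational variety over $F$, any two $F$-points are R-equivalent, i.e., joined by a chain of $F$-morphisms from $\bP^1_F$. This follows from the birational invariance of R-equivalence \cite[Proposition 10]{CTS}.
\end{itemize}

\begin{prop}
\label{prop:arith}
Let $K\supseteq k$ be a field, $a\in K^\times$ a nonsquare, $P\in K[T]$ a squarefree polynomial of degree $3$ or $4$, and $b$ an indeterminate. Then the threefold
$$
Y:\quad bY_1^2+abY_2^2+aY_3^2=P(T)
$$
is not stably rational over $K(b)$.
\end{prop}

\begin{proof}
The variety $Y$ is smooth. Choose a smooth projective compactification $\tilde Y$ on which $T$ extends to a morphism $\pi\colon\tilde Y\to\bP^1$ with generic fiber the projective quadric
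$$
bY_1^2+abY_2^2+aY_3^2=P(T)Y_0^2.
$$
Consider the smooth projective curves of genus one over $K$
$$
\Delta:\ W^2=P(S),\qquad \Gamma:\ aZ^2=P(T).
$$
Put $L=K(\Gamma\times\Gamma)$ and $M=L(b)$. The two projections give points $(Z_i,T_i)\in\Gamma(L)$, and hence points
$$
m_i=(0,0,Z_i,T_i)\in Y(M),\qquad i=1,2.
$$
It suffices to show that $m_1$ and $m_2$ are not R-equivalent on $\tilde Y_M$. Suppose that they are.

\smallskip
{\em Step 1.} For $m\in\tilde Y(M)$ write $\pi(m)=(A:B)$, so that $T(m)=A/B$. Let $\delta(m)$ be the class of
$$
(A-BS,a,b)\in\rH^3(M(\Delta))
$$
modulo the subgroup $\{(c,a,b):c\in M^\times\}$; compare \cite[Sections 2 and 3]{CTP}. We claim that $\delta$ is constant on R-equivalence classes.

Let $\gamma\colon\bP^1_M\to\tilde Y_M$ be a morphism. We must show that $\delta(\gamma(0))=\delta(\gamma(1))$. This is clear if $\pi\gamma$ is constant. Otherwise write $\pi\gamma=(A(\tau):B(\tau))$ with coprime $A,B\in M[\tau]$, and put
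$$
\omega=(A(\tau)-B(\tau)S,a,b)\in\rH^3(M(\Delta)(\tau)).
$$
Let $x$ be a closed point of $\bA^1_{M(\Delta)}$, with residue field $\kappa$. The residue of $\omega$ at $x$ is $\mathrm{ord}_x(A-BS)\cdot(a,b)\in\rH^2(\kappa)$. Suppose that $A-BS$ vanishes at $x$, and let $\tau_x\in\kappa$ be the image of $\tau$. Then $S=A(\tau_x)/B(\tau_x)$, so $\tau_x$ is transcendental over $M$. Hence $\gamma(\tau_x)$ is a $\kappa$-point of the quadric
$$
bY_1^2+abY_2^2+aY_3^2=P(S)Y_0^2=(WY_0)^2.
$$
Thus $\langle1,a,b,ab\rangle$ is isotropic over $\kappa$, and the residue vanishes. We conclude that $\omega$ comes from $\rH^3(M(\Delta))$. The function $A-BS$ is a unit at $\tau=0$ and at $\tau=1$, and evaluating $\omega$ at these points proves the claim.

\smallskip
{\em Step 2.} Put $h=(S-T_1)(S-T_2)\in L(\Delta)$. By Step 1, there is a $c\in M^\times$ with
$$
(ch,a,b)=0\quad\text{in}\quad\rH^3(L(\Delta)(b)).
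$$
Since $(b,b)=0$, we may multiply $c$ by a power of $b$ and assume that it has a value $c_0\in L^\times$ at $b=0$. The residue at $b=0$ gives $(c_0h,a)=0$ in $\rH^2(L(\Delta))$.

Put $K'=K(\sqrt a)$ and $L'=L(\sqrt a)$. The latter is a quadratic extension of $L$, because $\Gamma$ is geometrically integral. Denote conjugation by a bar. Then $c_0h=\varphi\bar\varphi$ for some $\varphi\in L'(\Delta)^\times$. Over $K'$ there is an isomorphism
$$
\theta\colon\Gamma\to\Delta,\qquad(Z,T)\mapsto(W,S)=(\sqrt a\,Z,T).
$$
Let $p_i=\theta(Z_i,T_i)\in\Delta(L')$, and let $D_\infty$ be the polar divisor of $S$. The divisor of $S-T_i$ is $p_i+\bar p_i-D_\infty$. Therefore
$$
D=p_1+p_2-D_\infty-\mathrm{div}(\varphi)
$$
satisfies $D+\bar D=0$. Conjugation permutes the closed points of $\Delta_{L'}$, so $D=D'-\bar D'$ for some divisor $D'$ on $\Delta_{L'}$.

\smallskip
{\em Step 3.} Let $d=\deg D'$. The class of $D'$ is an $L'$-point of $\Pic^d_\Delta$, that is, a rational map
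$$
\mu\colon\Gamma\times\Gamma\dashrightarrow\Pic^d_\Delta
$$
defined over $K'$. It is a morphism, since the target is a curve of genus one. By Step 2,
\begin{equation}
\label{eq:mu}
\mu(x_1,x_2)-\bar\mu(x_1,x_2)=[\theta(x_1)+\theta(x_2)-D_\infty].
\end{equation}
The morphism $\mu$ induces a homomorphism $\rJ(\Gamma)\times\rJ(\Gamma)\to\rJ(\Delta)$ over $K'$. Write its first component as $\varepsilon\theta_*$, where $\varepsilon$ is an endomorphism of the Jacobian $\rJ(\Delta)$ over $K'$. The conjugate $\bar\theta$ is $\theta$ followed by $W\mapsto-W$, so $\bar\theta_*=-\theta_*$. Hence \eqref{eq:mu} gives
\begin{equation}
\label{eq:trace}
\varepsilon+\bar\varepsilon=1.
\end{equation}
In characteristic zero, an endomorphism of an elliptic curve is determined by its derivative at the origin. This derivative is an algebraic integer, so it lies in $k\subseteq K$. Thus $\bar\varepsilon=\varepsilon$, and $2\varepsilon=1$. This is impossible, since multiplication by $2$ has degree $4$.
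\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
We may assume that $G=\langle z,s\rangle$. Since $\rho_z$ and $\rho_s$ commute, so do $z$ and $s$. Since $\rho_z\notin\langle\rho_s\rangle$, we have $G=\langle z\rangle\times\langle s\rangle$. Choose an orthonormal basis of $V$ in which
$$
\rho_z=\diag(-1,-1,1),\qquad\rho_s=\diag(1,-1,-1).
$$
Let $m$ be the order of $s$, which is even, and let $\zeta$ be a primitive $m$-th root of unity. Write $\nu_s=\zeta^j$ and $\lambda_s=\zeta^l$, and recall that $\nu_z=\lambda_z=1$. Let $G$ act on $\bA^2_{\alpha,\beta}$ by $s=\diag(\zeta,1)$ and $z=\diag(1,-1)$. Then
$$
k(\bA^2)^G=k(a,b),\qquad a=\alpha^m,\quad b=\beta^2.
$$
If the action on $X$ were stably linearizable, then $k(X\times\bA^2)^G$ would be stably rational over $k(a,b)$, by the no-name lemma. The formulas
$$
y_1=\alpha^j\beta Y_1,\quad y_2=\alpha^{j+m/2}\beta Y_2,\quad y_3=\alpha^{j+m/2}Y_3,\quad t=\alpha^lT
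$$
define invariant functions $Y_1,Y_2,Y_3,T$. They generate $k(X\times\bA^2)$ over $k(\alpha,\beta)$, so they generate the field of invariants over $k(a,b)$. Equation \eqref{eq:affine} becomes
$$
bY_1^2+abY_2^2+aY_3^2=P(T),\qquad P(T)=\alpha^{-2j}f(\alpha^lT).
$$
The polynomial $P$ is squarefree of degree $3$ or $4$, and by \eqref{eq:semi} its coefficients lie in $k(a)$. Proposition~\ref{prop:arith}, with $K=k(a)$, completes the proof.
\end{proof}

\begin{rema}
Over the reals, \eqref{eq:trace} can be solved when the elliptic curve has a complex multiplication of odd trace. This is one of the conditions under which Colliot-Th\'el\`ene and Pirutka prove universal $\mathrm{CH}_0$-triviality for real threefolds $x^2+y^2+z^2=u\,p(u)$, with $p$ a positive quadratic polynomial \cite{CTP}. For the twists that arise here, the $j$-invariant of $E$ plays no role.
\end{rema}

\section{Dihedral groups}
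\label{sect:dihedral}

In this section we treat the remaining actions.

\begin{theo}
\label{thm:dihedral}
In the situation of Lemma~\ref{lem:groups}{\rm(b)}, the action of $\langle r,s\rangle$ on $X$ is not linearizable.
\end{theo}

An equivariant birational map is defined over a finitely generated subfield of $k$, and such a field embeds into $\bC$. We may therefore assume that $k=\bC$. Throughout this section
$$
G=\langle r\rangle\rtimes\langle s\rangle,\qquad srs^{-1}=r^{-1},
$$
where $r$ has odd prime order and $s$ has $2$-power order.

Let $Z$ be a smooth projective rational threefold with a faithful $G$-action. Its principally polarized intermediate Jacobian $\IJ(Z)$ is, in a unique way, a product of indecomposable principally polarized abelian subvarieties. We call them its {\em factors}; they are permuted by $G$. Blowing up a smooth invariant subvariety multiplies $\IJ(Z)$, equivariantly, by the Jacobians of the curves in the center; see \cite[Section 3]{CG} and \cite[Section 2]{KTT}.

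In the free abelian group on the isomorphism classes of elliptic curves, put
\begin{equation}
\label{eq:I}
I(Z)=\sum_A[A]+\sum_D[\rJ(D)],
\end{equation}
where
\begin{itemize}
\item $A$ runs over the $G$-invariant one-dimensional factors of $\IJ(Z)$ on which $s$ does not act as $-1$;
\item $D$ runs over the $G$-invariant irreducible curves of geometric genus one in the fixed locus $Z^r$ such that $s$ does not act as $-1$ on $\rJ(D)$.
\end{itemize}
The next lemma shows that the second sum is finite.

\begin{lemm}
\label{lem:weights}
Let $D\subset Z^r$ be a $G$-invariant irreducible curve. Then $D$ is a connected component of $Z^r$, hence smooth. Its normal bundle splits into two eigenbundles of $r$, with distinct eigenvalues, and $s$ exchanges them.
\end{lemm}

\begin{proof}
The fixed locus $Z^r$ is smooth, and the eigenvalues of $r$ on $T_xZ$ do not depend on $x\in D$. Since $s$ preserves $D$ and inverts $r$, this triple of eigenvalues is stable under inversion. It contains $1$, and it is not $(1,1,1)$ because the action is faithful. As $r$ has odd order, the triple is $(1,\zeta,\zeta^{-1})$ with $\zeta\ne\zeta^{-1}$. All assertions follow.
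\end{proof}

\begin{prop}
\label{prop:invariant}
The class $I(Z)$ is an equivariant birational invariant. It vanishes for linearizable actions.
\end{prop}

\begin{proof}
The intermediate Jacobian of $\bP^3$ is trivial, and fixed loci in $\bP^3$ are unions of linear subspaces. So $I(\bP^3)=0$. By equivariant weak factorization \cite[Section 0.3]{AKMW}, it remains to show that $I(\tilde Z)=I(Z)$ for the blowup $\tilde Z\to Z$ of a smooth $G$-invariant subvariety $\Sigma$ of codimension at least $2$.

We first show that no curve $\tilde D$ of the second sum for $\tilde Z$ lies in the exceptional divisor. By Lemma~\ref{lem:weights}, $\tilde D$ is a component of $\tilde Z^r$. It does not lie in a fiber of the blowup, since the fixed locus in a fiber is a union of linear subspaces. So it would dominate a $G$-invariant curve $D\subset\Sigma\cap Z^r$. By Lemma~\ref{lem:weights}, the fixed locus of $r$ over $D$ consists of two disjoint sections exchanged by $s$, and neither is $G$-invariant. This proves the assertion. Consequently, the second sum loses the terms with $D\subset\Sigma$, and is otherwise unchanged.

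The first sum gains $[\rJ(D)]$ for each $G$-invariant component $D$ of $\Sigma$ of genus one such that $s_*\ne-1$ on $\rJ(D)$. It suffices to show that every such $D$ lies in $Z^r$, for then the gain equals the loss.

The automorphism group of the elliptic curve $\rJ(D)$ is abelian, and $r\in[G,G]$. Hence $r$ acts on $D$ as translation by a point $\eta\in\rJ(D)$ of odd order, and $s_*\eta=-\eta$. The automorphism $s_*\ne-1$ has $2$-power order, so $s_*=1$ or $s_*^2=-1$. In both cases $\eta=-\eta$, and thus $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
Compactify $\cQ$ by the chart
$$
q(y')=(t')^4f(1/t')\,u^2,\qquad t'=1/t,\quad y'=y/t^2.
$$
We obtain a smooth projective threefold $Z$ with a regular $G$-action, and an equivariant fibration $\pi\colon Z\to\bP^1$. Its fibers are smooth quadrics, except for quadric cones over the four branch points of $\varpi\colon E\to\bP^1$.

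The fibers have no odd rational cohomology. The group $\rH^2$ of a smooth fiber has the two rulings as a basis. For a cone it is spanned by the hyperplane class, which is the sum of the two rulings on a nearby fiber. Hence $R^2\pi_*\bQ\simeq\varpi_*\bQ$, equivariantly, and the Leray spectral sequence gives an isomorphism of $G$-modules
$$
\rH^3(Z,\bQ)\simeq\rH^1(\bP^1,\varpi_*\bQ)=\rH^1(E,\bQ).
$$
So $\IJ(Z)$ is an elliptic curve, and $s$ acts on it as $-1$ if and only if it does so on $\rJ(E)$.

The rotation $\rho_r$ fixes a vector $y_0$ with $q(y_0)=1$, unique up to sign. We have $\rho_sy_0=-y_0$, since otherwise $\rho_s$ and $\rho_r$ would both lie in the abelian group $\SO(y_0^\perp)$. Let $D\subset Z$ be the closure of the image of
$$
E\dashrightarrow Z,\qquad(w,t)\mapsto((wy_0:1),t).
$$
This curve is $G$-invariant, and it lies in $Z^r$ because $r\in H$. Under the identification $D\simeq E$, the element $s$ acts on $D$ by $(w,t)\mapsto(-\nu_sw,\lambda_st)$. Its actions on $\rJ(D)$ and on $\rJ(E)$ therefore differ by a sign, and they cannot both be $-1$. At least one of the sums in \eqref{eq:I} is nonempty, so $I(Z)\ne0$. We conclude by Proposition~\ref{prop:invariant}.
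\end{proof}

\section{Classification}
\label{sect:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Sing(X)$ contains a line, or $X$ is the chordal cubic, the action is linearizable by the results of \cite{CMTZ} recalled in the introduction. Otherwise $X$ is as in Section~\ref{sect:forms}. If $G$ fixes a singular point, the action is linearizable; when $\Sing(X)=C$, this happens exactly when $\bar G$ is cyclic. Assume that $G$ fixes no singular point. In case (2) of Proposition~\ref{prop:forms} we have $\Sing(X)\ne C$, and the action is linearizable by Proposition~\ref{prop:square}.

There remains case (1), where $\Sing(X)=C$ and $\bar G$ is not cyclic. If $H=1$, the action is linearizable by Proposition~\ref{prop:faithful}. If $H\ne1$, we apply Lemma~\ref{lem:groups}. In case (a), the action is not stably linearizable, by Theorem~\ref{thm:klein}. In case (b), it is not linearizable by Theorem~\ref{thm:dihedral}, while the action on $X\times\bP^1$ is linearizable by Proposition~\ref{prop:stable}.
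\end{proof}

\begin{coro}
\label{cor:sylow}
For $X$ and $G$ as in Theorem~\ref{thm:main}, the following are equivalent:
\begin{enumerate}
\item the action on $X$ is stably linearizable;
\item the action on $X\times\bP^1$ is linearizable;
\item the action of a $2$-Sylow subgroup of $G$ on $X$ is linearizable;
\item the action of every abelian subgroup of $G$ on $X$ is linearizable.
\end{enumerate}
\end{coro}

\begin{proof}
In case (a) of Theorem~\ref{thm:main}, all four conditions fail, by Theorem~\ref{thm:klein}. In all other cases (1) and (2) hold, for $G$ and hence for its subgroups. A subgroup whose action is not linearizable then falls under case (b). By Lemma~\ref{lem:groups} it surjects onto $\fD_n$ for an odd $n\ge3$, so it is neither abelian nor a $2$-group. Thus (3) and (4) hold.
\end{proof}

We spell out the answer for the two normal forms of \cite[Section 4]{CMTZ}:
\begin{gather}
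x_3x_4^2+(x_1x_2+x_3^2)x_5+e_1x_4^2x_5+e_2x_4x_5^2+e_3x_5^3=0,\label{eq:one}\\
(x_1x_2+x_3^2)x_5+x_4^3+e_1x_4x_5^2+e_2x_5^3=0.\label{eq:two}
\end{gather}
Here $f=\frac14t^4-e_1t^2-e_2t-e_3$ and $f=-(t^3+e_1t+e_2)$, respectively. If $f$ has a multiple root, all actions of finite groups are linearizable. (The proof of \cite[Theorem 4.3]{CMTZ} uses a smooth elliptic curve, and so presupposes that $f$ is squarefree.) Assume that $f$ is squarefree. Put $\tau_a=\diag(a,a^{-1},1,1,1)$, and let $\sigma$ exchange $x_1$ and $x_2$. Then $\tau_a$ acts trivially on $E$, and $\sigma$ acts as $\iota$.

\begin{itemize}
\item For \eqref{eq:one}, the group $H$ consists of the elements $\tau_a$ of $G$, since it fixes $v_2$. If $e_2=0$, the group
$$
\langle\sigma,\diag(-1,-1,1,-1,1)\rangle\simeq C_2^2
$$
has $H=1$. Its action is linearizable, although it fixes no singular point.
\item For \eqref{eq:two}, we have $H=G\cap\SO(V)$, with $\SO(V)\simeq\PGL_2$ acting on $x_1,x_2,x_3$. The group $G/H$ fixes the point of $E$ at infinity, so it is cyclic. Hence the action is linearizable if and only if $\bar G$ is cyclic, and stably linearizable if and only if $\bar G$ does not contain $C_2^2$.
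\item For both forms, the group $\fD_n=\langle\tau_{\zeta_n},\sigma\rangle$, with $\zeta_n$ a primitive $n$-th root of unity and $n\ge2$, has $\bar G=\fD_n$ and $H=C_n$. Its action is never linearizable, and it is stably linearizable if and only if $n$ is odd.
\end{itemize}

\begin{coro}
\label{cor:family}
Let $n\ge3$ be odd, and let $\fD_n=\langle\tau_{\zeta_n},\sigma\rangle$ act on two cubics $X,X'$ of the form \eqref{eq:one} or \eqref{eq:two}, with squarefree polynomials and curves of rulings $E,E'$. Then
$$
X\times\bP^1\sim_{\fD_n}X'\times\bP^1.
$$
If $E\not\simeq E'$, then $X$ and $X'$ are not equivariantly birational, even after composing one of the actions with an automorphism of $\fD_n$.
\end{coro}

\begin{proof}
In the proof of Proposition~\ref{prop:stable} we have $N=1$ and $\lambda=1$. By \eqref{eq:stable}, both products are equivariantly birational to $\bA^3\times\bP(U)$, with trivial action on $\bA^3$.

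For the second claim we may assume that $k=\bC$. Let $r\in\fD_n$ be any element of odd prime order and $s\in\fD_n$ any involution, and let $Z$ be the model in the proof of Theorem~\ref{thm:dihedral}. Since $s$ acts on $E$ as $\iota$, it acts on $\IJ(Z)$ as $-1$, and on $D$ trivially. The fixed locus $Z^r$ consists of $D$ and two sections of $\pi$, given by the isotropic eigenvectors of $\rho_r$. Hence $I(Z)=[\rJ(E)]$, for every choice of $r$ and $s$. Now apply Proposition~\ref{prop:invariant}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk.
\newblock Torification and factorization of birational maps.
\newblock {\em J. Amer. Math. Soc.}, 15(3):531--572, 2002.

\bibitem{BP}
O.~Benoist and A.~Pirutka.
\newblock On the rationality of some real threefolds, 2024.
\newblock {\tt arXiv:2412.13624}.

\bibitem{BBT}
Ch.~B\"ohning, H.-Ch.~Graf von Bothmer, and Yu.~Tschinkel.
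\newblock Equivariant birational types and derived categories, 2023.
\newblock {\tt arXiv:2311.15881}.

\bibitem{CKK}
L.~Cavenaghi, L.~Katzarkov, and M.~Kontsevich.
\newblock Atoms meet symbols.
\newblock Preprint, 2025.

\bibitem{CMTZ}
I.~Cheltsov, L.~Marquand, Yu.~Tschinkel, and Zh.~Zhang.
\newblock Equivariant geometry of cubic threefolds with non-isolated singularities, 2025.
\newblock {\tt arXiv:2505.03986}.

\bibitem{CMTZ-II}
I.~Cheltsov, L.~Marquand, Yu.~Tschinkel, and Zh.~Zhang.
\newblock Equivariant geometry of singular cubic threefolds, II.
\newblock {\em J. Lond. Math. Soc.}, 112(1):Paper No. e70224, 2025.

\bibitem{CTZ}
I.~Cheltsov, Yu.~Tschinkel, and Zh.~Zhang.
\newblock Equivariant geometry of singular cubic threefolds.
\newblock {\em Forum Math. Sigma}, 13:Paper No. e9, 2025.

\bibitem{CG}
C.~H. Clemens and Ph.~A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
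\newblock {\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem{CTP}
J.-L. Colliot-Th\'el\`ene and A.~Pirutka.
\newblock Certaines fibrations en surfaces quadriques r\'eelles, 2024.
\newblock {\tt arXiv:2406.00463}.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock La R-\'equivalence sur les tores.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 10(2):175--229, 1977.

\bibitem{CTSk}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
\newblock Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques.
\newblock {\em K-Theory}, 7(5):477--500, 1993.

\bibitem{DR}
A.~Duncan and Z.~Reichstein.
\newblock Versality of algebraic group actions and rational points on twisted varieties.
\newblock {\em J. Algebr. Geom.}, 24(3):499--530, 2015.

\bibitem{GMS}
S.~Garibaldi, A.~Merkurjev, and J.-P. Serre.
\newblock {\em Cohomological invariants in Galois cohomology}.
\newblock University Lecture Series 28, Amer. Math. Soc., 2003.

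\bibitem{HT}
B.~Hassett and Yu.~Tschinkel.
\newblock Witt rings, Pfister forms, and equivariant birational geometry, 2026.
\newblock {\tt arXiv:2608.17821}.

\bibitem{KTT}
A.~Kresch, Sh.~Tanimoto, and Yu.~Tschinkel.
\newblock Intermediate Jacobians and Burnside invariants, 2025.
\newblock {\tt arXiv:2511.07101}.

\bibitem{Yok}
M.~Yokoyama.
\newblock Stability of cubic 3-folds.
\newblock {\em Tokyo J. Math.}, 25(1):85--105, 2002.

\end{thebibliography}

\end{document}
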